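\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\va}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\tl}{\triangleleft}
\newcommand{\tx}{\tilde x}
\newcommand{\tX}{\tilde X}
\newcommand{\qs}{\mathbin{\overline{\#}}}
\newcommand{\M}{\mathcal M}
\newcommand{\hba}{{}_H\M_A^H}
\newcommand{\tstc}{{}_H^C\M_A^H}

\begin{document}
\title{A short proof of the Bulacu-Caenepeel isomorphisms\\
for Hopf modules over quasi-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
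\maketitle

\begin{abstract}
Consider a comodule algebra $A$ over a finite dimensional quasi-Hopf algebra
$H$. Bulacu and Caenepeel identified two-sided Hopf modules with relative Hopf
modules over the quasi-smash product $A\qs H^*$. For a bicomodule algebra,
they also identified two-sided two-cosided Hopf modules with Doi-Hopf modules
over $(A\qs H^*)\#H$. We give a short proof of both theorems, with the same
hypotheses and the same functors. An invertible change of variables turns each
Hopf module axiom into one defining relation of the smash product. The
Doi-Hopf datum and the second isomorphism then follow by transport of
structure.
\end{abstract}

\section{Introduction}

The comultiplication of a quasi-Hopf algebra $H$, as defined by Drinfeld
\cite{d}, is coassociative only up to conjugation, so $H$ has no comodules in
the ordinary sense. It is still a coalgebra among its own bimodules, and this
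is enough to define Hopf modules. Two-sided Hopf modules were treated in this
way by Hausser and Nill \cite{hn2}, and two-sided two-cosided ones by
Schauenburg \cite{s1}. Relative Hopf modules were studied by Bulacu and
Nauwelaerts \cite{bn}.

Bulacu and Caenepeel \cite{bc} connected these notions when $H$ is finite
dimensional. To a right $H$-comodule algebra $A$ they attached an $H$-module
algebra $A\qs H^*$, and they proved that there are isomorphisms of categories
\begin{equation}\label{main1}
\hba\;\cong\;\M^{H^*}_{A\qs H^*}\;\cong\;\M_D,\qquad D=(A\qs H^*)\#H .
\end{equation}
Their main result concerns a bicomodule algebra $A$ and an $H$-bimodule
coalgebra $C$. It says that $D$ is a left $H\ot H^{\rm op}$-comodule algebra
and that
\begin{equation}\label{main2}
\tstc\;\cong\;{}^C\M(H\ot H^{\rm op})_D .
\end{equation}
Neither $A$ nor $C$ has to be finite dimensional. For Hopf algebras, results
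of this kind go back to \cite{bdrv,cr}.

In \cite{bc}, a functor is written down in each direction. Separate long
computations show that each functor is well defined, that the two composites
are identities, and that $D$ is a comodule algebra. The second isomorphism in
\eqref{main1} is quoted from \cite{bn}. We know of no other proof of
\eqref{main1} and \eqref{main2} in this generality. General categorical
methods \cite{s2,bct} describe such categories by means of corings and wreath
products, but the resulting algebra then still has to be identified with $D$.

Our aim is to prove \eqref{main1} and \eqref{main2} without these
computations. In Section~\ref{se:qs} we present $D$ by four relations. In
Section~\ref{se:two} we make a change of variables $r\mapsto rp$, which is
bijective before any coassociativity is imposed (Lemma~\ref{key}). It turns
the four axioms of a two-sided Hopf module into the four relations, one for
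one, so there is no inverse functor to construct or check. The same lemma
handles relative Hopf modules. In Section~\ref{se:cos} we compute the action
of the generators of $D$ on the tensor product of an $H$-bimodule and a Hopf
module. Both the comodule algebra axioms for $D$ and the isomorphism
\eqref{main2} follow from this one computation.

The theorems, and the formulas for the functors and for the coaction on $D$,
are those of \cite{bc,bn}; our contribution is the proof. The element $p$, its
companion $q$ and their identities are due to Hausser and Nill \cite{hn1}. The
closest precedent for Lemma~\ref{key} is their correspondence between
intertwiners and implementers for diagonal crossed products
\cite[Section 10.3]{hn1}. The interpretation of a coaction as an action of a
monoidal category appears in \cite[Section 9]{hn1}, and its use to avoid
computations with reassociators is the method of \cite{s1,s2}. Beyond the
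definitions, we assume only the standard properties of Drinfeld's twist and
the associativity of the smash product. Both are stated in
Section~\ref{se:pre}.

\section{Preliminaries}\label{se:pre}

\subsection*{Quasi-Hopf algebras}
All vector spaces are over a field $k$, and summation signs are omitted. A
tensor product of algebras acts factor by factor on a tensor product of
modules. Subscripts separated by commas show where the factors of a tensor are
placed in a longer tensor product. A group of digits means that the factor has
been split by the comultiplication, or by the coaction if it lies in a
comodule algebra. For example,
\begin{gather*}
\Phi_{2,3,4}=1\ot\Phi,\qquad \Phi_{1,23,4}=(\id\ot\Delta\ot\id)(\Phi),\\
\Phi_{1,2(34),5}=(\id\ot(\id\ot\Delta)\Delta\ot\id)(\Phi).
\end{gather*}
A tensor is \emph{normalized} if applying the counit to any one of its factors
in $H$ gives $1$.

A quasi-bialgebra consists of an algebra $H$, an algebra map
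$\Delta(h)=h_1\ot h_2$, an algebra map $\va:H\to k$ which is a counit for
$\Delta$, and a normalized invertible element $\Phi=X^1\ot X^2\ot X^3$, with
inverse $x^1\ot x^2\ot x^3$, such that
\begin{equation}\label{qb}
\begin{gathered}
\Phi\,(\Delta\ot\id)\Delta(h)=(\id\ot\Delta)\Delta(h)\,\Phi,\\
\Phi_{2,3,4}\Phi_{1,23,4}\Phi_{1,2,3}=\Phi_{1,2,34}\Phi_{12,3,4}.
\end{gathered}
\end{equation}
A quasi-Hopf algebra also has an anti-automorphism $S$ and elements
$\alpha,\beta$ with
\begin{gather}
S(h_1)\alpha h_2=\va(h)\alpha,\qquad h_1\beta S(h_2)=\va(h)\beta,\label{S1}\\
X^1\beta S(X^2)\alpha X^3=1=S(x^1)\alpha x^2\beta S(x^3).\label{S2}
\end{gather}
Then $\va S=\va$, and we rescale so that $\va(\alpha)=\va(\beta)=1$. From now
on $H$ is a quasi-Hopf algebra. Put
\[
\Theta=S(x^3)\ot S(x^2)\ot S(x^1),\qquad
B^1\ot B^2\ot B^3\ot B^4=\Phi_{12,3,4}\Phi^{-1}_{1,2,3}.
\]
Drinfeld's twist \cite{d} is a normalized invertible element $f=f^1\ot f^2$ of
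$H\ot H$, with inverse $g^1\ot g^2$, which satisfies
\begin{align}
f\Delta(S(h))f^{-1}&=S(h_2)\ot S(h_1),\label{f1}\\
f_{1,2}f_{12,3}\Phi^{-1}&=\Theta f_{2,3}f_{1,23},\label{f2}\\
\Delta(\beta)f^{-1}&=B^1\beta S(B^4)\ot B^2\beta S(B^3).\label{f3}
\end{align}

\subsection*{Smash products}
A left $H$-module algebra is a left $H$-module $R$ with an $H$-linear product
$\nabla(b\ot b')=b\diamond b'$ and an $H$-invariant unit $1_R$, such that
\[
(b\diamond b')\diamond b''
=(X^1\cdot b)\diamond\big((X^2\cdot b')\diamond(X^3\cdot b'')\big).
\]
By \cite{bpv}, $R\ot H$ is an associative algebra, denoted $R\#H$, under
\[
(b\#h)(b'\#h')=\big((x^1\cdot b)\diamond(x^2h_1\cdot b')\big)\#x^3h_2h'.
\]
Write $b$ for $b\#1$ and $h$ for $1_R\#h$, so that $b\#h=bh$. Then $R\#H$ is
generated by the algebra $H$ and the space $R$, and
\begin{equation}\label{sm}
hb=(h_1\cdot b)h_2,\qquad 1_R=1,\qquad
bb'=\big((x^1\cdot b)\diamond(x^2\cdot b')\big)x^3 .
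\end{equation}
These are defining relations, because they reduce every word to a sum of terms
$bh$.

\section{Relations for the quasi-smash product}\label{se:qs}

\begin{definition}[\cite{hn1}]
A right $H$-comodule algebra is an algebra $A$ with an algebra map
$\rho:A\to A\ot H$, $\rho(a)=a_0\ot a_1$, and a normalized invertible element
$\Psi\in A\ot H\ot H$, such that $(\id\ot\va)\rho=\id$ and
\begin{gather}
\Psi\,(\rho\ot\id)\rho(a)=(\id\ot\Delta)\rho(a)\,\Psi,\label{r1}\\
\Phi_{2,3,4}\Psi_{1,23,4}\Psi_{1,2,3}=\Psi_{1,2,34}\Psi_{12,3,4}.\label{r2}
\end{gather}
\end{definition}

We write $\Psi=\tX^1\ot\tX^2\ot\tX^3$ and $\Psi^{-1}=\tx^1\ot\tx^2\ot\tx^3$.
The basic example is $(A,\rho,\Psi)=(H,\Delta,\Phi)$.

Assume that $H$ is finite dimensional. For $\vp,\psi\in H^*$ put
$(h\rh\vp\lh h')(y)=\vp(h'yh)$ and $(\vp*\psi)(y)=\vp(y_1)\psi(y_2)$. The
quasi-smash product $A\qs H^*$ of \cite{bc} is the space $A\ot H^*$ with the
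action $h\cdot(a\qs\vp)=a\qs(h\rh\vp)$ and the product
\[
(a\qs\vp)\diamond(a'\qs\psi)
=aa'_0\tx^1\qs\big((\vp\lh a'_1\tx^2)*(\psi\lh\tx^3)\big).
\]
Let us recall why it is a module algebra. The product is $H$-linear since
$\Delta$ is multiplicative, and $1\qs\va$ is an invariant unit. Regard
$a\qs\vp$ as the map $y\mapsto\vp(y)a$. For $b=a\qs\vp$, $b'=a'\qs\psi$ and
$b''=a''\qs\chi$, both sides of the associativity law have the form
\[
y\mapsto a\,(\id\ot\vp\ot\psi\ot\chi)
\big(\rho(a')_{1,2}\;T\;(1\ot(\Delta\ot\id)\Delta(y))\big).
\]
On the left $T=\Psi^{-1}_{1,2,3}\,\rho(a'')_{1,23}\Psi^{-1}_{1,23,4}$, and on
the right $T=\rho(a'')_{12,3}\Psi^{-1}_{12,3,4}\Psi^{-1}_{1,2,34}\Phi_{2,3,4}$.
These agree by \eqref{r1} and \eqref{r2}.

Let $D=(A\qs H^*)\#H$, and view $A$, $H^*$ and $H$ as subspaces of $D$ in the
obvious way. The product formulas show that $A$ and $H$ are commuting
subalgebras, that $(a\qs\vp)\#h=a\vp h$, and that
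\begin{align}
\vp a&=a_0\,(\vp\lh a_1),\tag{D1}\label{D1}\\
h\vp&=(h_1\rh\vp)\,h_2,\tag{D2}\label{D2}\\
\va&=1,\tag{D3}\label{D3}\\
\vp\psi&=\tx^1\big((x^1\rh\vp\lh\tx^2)*(x^2\rh\psi\lh\tx^3)\big)x^3.
\tag{D4}\label{D4}
\end{align}
These relations reduce every word to a sum of terms $a\vp h$. Hence a right
$D$-module is the same as a right $A\ot H$-module $M$ with a bilinear
operation $M\times H^*\to M$ respecting \eqref{D1}--\eqref{D4}. Right actions
of smash products will be denoted by $\tl$.

\section{Two-sided and relative Hopf modules}\label{se:two}

Let $A$ be a right $H$-comodule algebra. If $M$ is an $(H,A)$-bimodule, then
so is $M\ot H$, through $\Delta$ and $\rho$.

\begin{definition}[\cite{bc,bn}]
A two-sided Hopf module is an $(H,A)$-bimodule $M$ with a bimodule map
$r:M\to M\ot H$ such that $(\id\ot\va)r=\id$ and
\begin{equation}\label{coass}
\Phi\,(r\ot\id)r(m)=(\id\ot\Delta)r(m)\,\Psi .
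\end{equation}
A relative Hopf module over a left $H$-module algebra $R$ is a left $H$-module
$M$, with action $\bullet$, together with an $H$-linear map $\mu:M\ot R\to M$
such that $\mu(m,1_R)=m$ and
\begin{equation}\label{ass}
\mu(\mu\ot\id)(z)=\mu(\id\ot\nabla)(\Phi z)\qquad(z\in M\ot R\ot R).
\end{equation}
With the structure preserving linear maps, these form the categories $\hba$
and $\M_R^{H^*}$.
\end{definition}

The second notation comes from the finite dimensional case, where left
$H$-modules are right $H^*$-comodules.

Our change of variables uses the following elements of $A\ot H$:
\[
p=p^1\ot p^2=\tx^1\ot\tx^2\beta S(\tx^3),\qquad
q=q^1\ot q^2=\tX^1\ot S^{-1}(\alpha\tX^3)\tX^2 .
\]
The next lemma is part of \cite[Lemma 9.1]{hn1}, and is quoted in \cite{bc}.
We include a proof for completeness.

\begin{lemma}\label{pqlemma}
For all $a\in A$,
\begin{gather}
\rho(a_0)\,p\,(1\ot S(a_1))=p\,(a\ot1),\qquad
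\rho(q^1)\,p\,(1\ot S(q^2))=1,\label{p}\\
(1\ot S^{-1}(a_1))\,q\,\rho(a_0)=(a\ot1)\,q,\qquad
(1\ot S^{-1}(p^2))\,q\,\rho(p^1)=1,\label{q}\\
\Psi\,p_{12,3}\,p_{1,2}
=\rho(\tx^1)_{1,23}\,p_{1,23}\,\big(1\ot g^1S(\tx^3)\ot g^2S(\tx^2)\big).
\label{pp}
\end{gather}
\end{lemma}

\begin{proof}
The first identities in \eqref{p} and \eqref{q} are immediate from \eqref{r1}
and \eqref{S1}. Write \eqref{r2} as
$\Psi_{12,3,4}\Psi^{-1}_{1,2,3}=\Psi^{-1}_{1,2,34}\Phi_{2,3,4}\Psi_{1,23,4}$.
Apply the map $a\ot u\ot v\ot w\mapsto a\ot u\beta S(v)\alpha w$ to this
equation, and the map
$a\ot u\ot v\ot w\mapsto a\ot S^{-1}(S(u)\alpha v\beta S(w))$ to its inverse.
On each right hand side, \eqref{S1} removes the outer factors and \eqref{S2}
the middle one. This gives the second identities.

Let $\kappa(a\ot u\ot v\ot w\ot z)=a\ot u\beta S(z)\ot v\beta S(w)$. By
\eqref{f1} and \eqref{f3}, the right hand side of \eqref{pp} is the image
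under $\kappa$ of
\begin{align*}
\Psi^{-1}_{1(23),4,5}\Psi^{-1}_{1,23,45}\Phi_{23,4,5}\Phi^{-1}_{2,3,4}
&=\Psi^{-1}_{1,23,4}\Psi^{-1}_{1,(23)4,5}\Phi^{-1}_{2,3,4}
&&\text{by \eqref{r2}}\\
&=\Psi^{-1}_{1,23,4}\Phi^{-1}_{2,3,4}\Psi^{-1}_{1,2(34),5}
&&\text{by \eqref{qb}}\\
&=\Psi_{1,2,3}\Psi^{-1}_{12,3,4}\Psi^{-1}_{1,2,34}\Psi^{-1}_{1,2(34),5}
&&\text{by \eqref{r2}.}
\end{align*}
Under $\kappa$, \eqref{S1} allows us to replace the group $34$ in the last two
factors by the counit. What remains is
$\kappa(\Psi_{1,2,3}\Psi^{-1}_{12,3,4}\Psi^{-1}_{1,2,5})
=\Psi\,p_{12,3}\,p_{1,2}$.
\end{proof}

We state the change of variables for an arbitrary bimodule, so that it applies
to actions as well as to coactions.

\begin{lemma}\label{key}
{\rm(i)} Let $E$ be an $(A,A\ot H)$-bimodule. Then $r\mapsto s=rp$ is a
bijection between the solutions in $E$ of
\[
ar=r\rho(a)\quad(a\in A)\qquad\text{and those of}\qquad
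s\,(a\ot1)=a_0\,s\,(1\ot S(a_1))\quad(a\in A).
\]
Its inverse is $s\mapsto q^1s\,(1\ot S(q^2))$.

{\rm(ii)} Let $u,v$ be elements of an $(A,A\ot H\ot H)$-bimodule, with
$au=u\,\rho(a)_{12,3}$ and $av=v\,\rho(a)_{1,23}$ for all $a\in A$. Then
$u=v\Psi$ if and only if
\[
u\,p_{12,3}\,p_{1,2}
=\tx^1\,v\,p_{1,23}\,\big(1\ot g^1S(\tx^3)\ot g^2S(\tx^2)\big).
\]
\end{lemma}

\begin{proof}
(i) If $r$ solves the first system, then \eqref{p} shows that $rp$ solves the
second and that $q^1rp\,(1\ot S(q^2))=r$. Let $s$ solve the second system, and
put $r=q^1s\,(1\ot S(q^2))$. For $b\ot h\in A\ot H$ we have
\[
r\,(b\ot h)=q^1b_0\;s\;\big(1\ot S(S^{-1}(h)q^2b_1)\big).
\]
Substitute $\rho(a)$, and then $p$, for $b\ot h$. By \eqref{q} we get
$r\rho(a)=ar$ and $rp=s$.

(ii) Put $w=u-v\Psi$ and $e=w\,p_{12,3}$. By \eqref{pp}, the displayed
equation says that $e\,p_{1,2}=0$, so we must show that this forces $w=0$. By
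\eqref{r1}, part (i) applies to $w$, with $A\ot H$ acting through
$\rho\ot\id$. Therefore
\[
e\,(\rho(a)p\ot1)=a_0\,e\,(1\ot1\ot S(a_1))\,p_{1,2}
=a_0\,e\,p_{1,2}\,(1\ot1\ot S(a_1))=0
\]
for all $a$. The second identity in \eqref{p} gives $e=0$, and (i) gives
$w=0$.
\end{proof}

\begin{proposition}\label{twosided}
If $H$ is finite dimensional, then $\hba\cong\M_D$. With
$r(m)=m_{(0)}\ot m_{(1)}$, the action of $D$ on $M\in\hba$ is
\begin{equation}\label{action}
m\tl a\vp h=\vp\big(S^{-1}(f^2m_{(1)}a_1p^2)\big)\;S(h)f^1m_{(0)}a_0p^1 .
\end{equation}
\end{proposition}

\begin{proof}
An $(H,A)$-bimodule $M$ is the same as a right $A\ot H$-module, with
$m\tl a=ma$ and $m\tl h=S(h)m$. Fix such an $M$. The formulas
\begin{equation}\label{dict}
f\,s(m)=m^0\ot S(m^1),\qquad m\tl\vp=\vp(m^1)\,m^0
\end{equation}
give a bijection between linear maps $s:M\to M\ot H$ and bilinear operations
$M\times H^*\to M$. We take the four relations in turn, each time assuming the
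previous ones.

Relation \eqref{D1} says that $s(m)(a\ot1)=s(ma_0)(1\ot S(a_1))$. Apply
Lemma~\ref{key}(i) to $E=\Hom(M,M\ot H)$, where $(a\,s\,t)(m)=s(ma)t$ for
$t\in A\ot H$. We find that \eqref{D1} holds exactly when $s=rp$ for a right
$A$-linear map $r$, and that $r$ is then unique.

Relation \eqref{D2} says that $f\,s(S(h)m)=(S(h_2)\ot S(h_1))f\,s(m)$. By
\eqref{f1}, this means that $s$ is left $H$-linear. Since $s(m)=r(m)p$ and
$r(m)=s(mq^1)(1\ot S(q^2))$, it is equivalent to the $H$-linearity of $r$.

Relation \eqref{D3} says that $(\id\ot\va)r=\id$, because $\id\ot\va$ sends
$f$ and $p$ to $1$.

For \eqref{D4}, apply Lemma~\ref{key}(ii) to $u=\Phi\,(r\ot\id)r$ and
$v=(\id\ot\Delta)r$ in $\Hom(M,M\ot H\ot H)$. It shows that \eqref{coass} is
equivalent to
\[
\Phi\,(s\ot\id)s(m)
=(\id\ot\Delta)\big(s(m\tx^1)\big)\,\big(1\ot g^1S(\tx^3)\ot g^2S(\tx^2)\big).
\]
Multiply on the left by the invertible element \eqref{f2}, and abbreviate
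$m\tx^1$ to $n$. By the $H$-linearity of $s$ and \eqref{f1}, the equation
becomes
\[
(m^0)^0\ot S((m^0)^1)\ot S(m^1)
=S(x^3)n^0\ot S\big(\tx^3(n^1)_2x^2\big)\ot S\big(\tx^2(n^1)_1x^1\big).
\]
Its images under the maps $\id\ot\psi S^{-1}\ot\vp S^{-1}$ are precisely the
relations \eqref{D4}.

Thus Hopf module structures and $D$-module structures on $M$ correspond
bijectively, and \eqref{dict} gives \eqref{action}. A bimodule map commutes
with $r$ if and only if it commutes with $s$, that is, with the action of
$H^*$. So the morphisms also agree.
\end{proof}

The same argument proves \cite[Proposition 2.7]{bn}.

\begin{proposition}\label{relative}
For every left $H$-module algebra $R$ we have $\M_R^{H^*}\cong\M_{R\#H}$.
\end{proposition}

\begin{proof}
Identify left and right $H$-modules by $h\bullet m=m\tl S(h)$, and fix such a
module $M$. Let $H^{\ot2}$ and $H^{\ot3}$ act from the right on
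$\Hom(M\ot R,M)$ and $\Hom(M\ot R\ot R,M)$, respectively, by
\begin{align*}
(\theta\star t)(m,b)&=\theta(m,t^1\cdot b)\tl t^2,\\
(\theta\star t)(m,b,b')&=\theta(m,t^1\cdot b,t^2\cdot b')\tl t^3 .
\end{align*}
Every bilinear operation $\nu(m,b)=m\tl b$ has the form $\nu=s\star f$ for a
unique $s$. We go through the relations \eqref{sm}, using Lemma~\ref{key} with
$A=H$. The bimodule structure on the two spaces of maps is
$(h\,\theta\,t)(z)=h\bullet\theta(tz)$.

The first relation is $\nu(m\tl h,b)=(\nu\star\Delta(h))(m,b)$. Replacing $h$
by $S(h)$ and using \eqref{f1}, we rewrite it as
$s(h\bullet m,b)=h_1\bullet s(m,S(h_2)\cdot b)$. By Lemma~\ref{key}(i), this
means that $s=\mu p$ for a unique $H$-linear map $\mu$. Assume this. Then
$\nu(m,1_R)=\mu(m,1_R)$, so the second relation says that $\mu$ is unital.

By Lemma~\ref{key}(ii) for $u=\mu(\mu\ot\id)$ and $v=\mu(\id\ot\nabla)$,
condition \eqref{ass} is equivalent to
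\[
s(s\ot\id)=s(\id\ot\nabla)\star f_{1,2}^{-1}\Theta .
\]
Apply $\star\,f_{2,3}f_{1,23}$. The left hand side becomes
$\nu(s\ot\id)\star f_{1,23}$, which is $\nu(\nu\ot\id)$ by the first relation.
By \eqref{f2}, the right hand side becomes
$s(\id\ot\nabla)\star f_{12,3}\Phi^{-1}=\nu(\id\ot\nabla)\star\Phi^{-1}$. This
is the third relation. Finally, $\mu$ and $\nu$ are obtained from each other
through the actions of $H$, so they define the same morphisms.
\end{proof}

Taking $R=A\qs H^*$ and combining the two propositions, we obtain
\eqref{main1}.

\begin{theorem}[Bulacu-Caenepeel]\label{th1}
For a finite dimensional quasi-Hopf algebra $H$ and any right $H$-comodule
algebra $A$, the categories $\hba$, $\M^{H^*}_{A\qs H^*}$ and
$\M_{(A\qs H^*)\#H}$ are isomorphic. The isomorphisms leave the underlying
spaces and maps unchanged.
\end{theorem}

Explicitly, $h\bullet m=S^2(h)m$, and the inverse in Lemma~\ref{key}(i) gives
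$\mu(m,b)=m\tl(g^1S(q^2)\cdot b)\,g^2S(q^1)$, where $q$ is formed for the
comodule algebra $H$. Together with \eqref{action}, these are the formulas of
\cite{bc}.

\section{Two-sided two-cosided Hopf modules as Doi-Hopf modules}\label{se:cos}

\begin{definition}[\cite{hn1}]
A left $H$-comodule algebra is an algebra $A$ with an algebra map
$\lambda:A\to H\ot A$, $\lambda(a)=a_{[-1]}\ot a_{[0]}$, and a normalized
invertible element $\Lambda\in H\ot H\ot A$, such that
$(\va\ot\id)\lambda=\id$ and
\begin{equation}\label{left}
\begin{gathered}
\Lambda\,(\Delta\ot\id)\lambda(a)=(\id\ot\lambda)\lambda(a)\,\Lambda,\\
\Lambda_{2,3,4}\Lambda_{1,23,4}\Phi_{1,2,3}=\Lambda_{1,2,34}\Lambda_{12,3,4}.
\end{gathered}
\end{equation}
A bicomodule algebra has both structures $(\lambda,\Lambda)$ and
$(\rho,\Psi)$, and an invertible element $\Omega\in H\ot A\ot H$ such that
\begin{align}
\Omega\,(\lambda\ot\id)\rho(a)&=(\id\ot\rho)\lambda(a)\,\Omega,\label{b1}\\
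\Omega_{2,3,4}\Omega_{1,23,4}\Lambda_{1,2,3}&=\Lambda_{1,2,34}\Omega_{12,3,4}
&&\text{in }H\ot H\ot A\ot H,\label{b2}\\
\Psi_{2,3,4}\Omega_{1,23,4}\Omega_{1,2,3}&=\Omega_{1,2,34}\Psi_{12,3,4}
&&\text{in }H\ot A\ot H\ot H.\label{b3}
\end{align}
\end{definition}

Applying counits to \eqref{b2} and \eqref{b3} shows that $\Omega$ is
normalized. We write $\Omega^{-1}=\omega^1\ot\omega^2\ot\omega^3$ and
$\Lambda=\Lambda^1\ot\Lambda^2\ot\Lambda^3$. Throughout this section, $A$ is a
bicomodule algebra and $H$ is finite dimensional.

Let $K$ be the quasi-bialgebra $H\ot H^{\rm op}$, whose reassociator is
$\Phi_K=(X^1\ot x^1)\ot(X^2\ot x^2)\ot(X^3\ot x^3)$. We identify $H$-bimodules
with right $K$-modules by $v\tl(h\ot h')=h'vh$. They form a monoidal category,
with associativity constraint $z\mapsto\Phi z\Phi^{-1}=z\tl\Phi_K^{-1}$. An
$H$-bimodule coalgebra is a coalgebra $(C,\Delta_C,\va_C)$ in this category.
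For an $H$-bimodule $V$ and an $(H,A)$-bimodule $M$, we make $V\ot M$ an
$(H,A)$-bimodule through $\Delta$ and $\lambda$.

\begin{definition}[\cite{bc}]
An object of $\tstc$, or two-sided two-cosided Hopf module, is an object $M$
of $\hba$ with a bimodule map $\ell:M\to C\ot M$ such that
$(\va_C\ot\id)\ell=\id$ and
\begin{align}
\Phi\,(\ell\ot\id)r(m)&=(\id\ot r)\ell(m)\,\Omega,\label{c1}\\
\Phi\,(\Delta_C\ot\id)\ell(m)&=(\id\ot\ell)\ell(m)\,\Lambda.\label{c2}
\end{align}
Given a left $K$-comodule algebra structure $(\wp,\Phi_\wp)$ on $D$, an object
of ${}^C\M(K)_D$, or Doi-Hopf module, is a right $D$-module $M$ with a linear
map $\ell':M\to C\ot M$ such that $(\va_C\ot\id)\ell'=\id$ and
\begin{equation}\label{doi}
\begin{gathered}
\ell'(m\tl d)=\ell'(m)\tl\wp(d),\\
(\Delta_C\ot\id)\ell'(m)=(\id\ot\ell')\ell'(m)\tl\Phi_\wp .
\end{gathered}
\end{equation}
In both categories the morphisms preserve all actions and coactions.
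\end{definition}

The structure on $D$ that occurs in \eqref{main2} is
\begin{align}
\wp(a\vp h)&=\big(a_{[-1]}\omega^1\ot S(x^3h_2)\big)\ot
a_{[0]}\omega^2\,(x^1\rh\vp\lh\omega^3)\,x^2h_1,\label{wp}\\
\Phi_\wp&=\big(\Lambda^1\ot g^1S(x^3)\big)\ot
\big(\Lambda^2\ot g^2S(x^2)\big)\ot\Lambda^3x^1.\label{Phiwp}
\end{align}
For now, $\wp:D\to K\ot D$ is just a linear map and $\Phi_\wp$ just an element
of $K\ot K\ot D$. We need two lemmas. The first is the categorical meaning of
the axioms of a bicomodule algebra, and does not involve the antipode.

\begin{lemma}\label{modcat}
The category $\hba$ is a left module category over the category of
$H$-bimodules. The coaction on $V\ot M$ and the constraint
$\mathbf a:(V\ot W)\ot M\to V\ot(W\ot M)$ are
\[
r_{V\ot M}(z)=\Phi^{-1}(\id\ot r)(z)\,\Omega,\qquad
\mathbf a(z)=\Phi z\Lambda^{-1}.
\]
The category of left $C$-comodules in it is $\tstc$.
\end{lemma}

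\begin{proof}
The map $r'=r_{V\ot M}$ is counital, and it is a bimodule map by \eqref{qb}
and \eqref{b1}. By \eqref{qb}, \eqref{coass} and \eqref{b3},
\begin{align*}
\Phi_{12,3,4}\,(r'\ot\id)r'(v\ot m)
&=\Phi^{-1}_{1,2,34}\Phi_{2,3,4}\,\big(v\ot(r\ot\id)r(m)\big)\,
\Omega_{1,23,4}\Omega_{1,2,3}\\
&=\Phi^{-1}_{1,2,34}\,\big(v\ot(\id\ot\Delta)r(m)\big)\,
\Omega_{1,2,34}\Psi_{12,3,4},
\end{align*}
which is \eqref{coass} for $r'$. By \eqref{qb} and \eqref{left}, $\mathbf a$
is a bimodule isomorphism satisfying the pentagon axiom. With
$y=(\id\ot\id\ot r)(z)$, its colinearity reads
\[
\Phi^{-1}_{1,23,4}\Phi^{-1}_{2,3,4}\Phi_{1,2,34}\;y\;
\Lambda^{-1}_{1,2,34}\Omega_{2,3,4}\Omega_{1,23,4}
=\Phi_{1,2,3}\Phi^{-1}_{12,3,4}\;y\;\Omega_{12,3,4}\Lambda^{-1}_{1,2,3},
\]
and this holds by \eqref{qb} and \eqref{b2}. Naturality is clear, and the unit
axioms hold because $\Phi$, $\Lambda$ and $\Omega$ are normalized. Lastly,
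\eqref{c1} says that $\ell$ is a morphism in $\hba$, and \eqref{c2} says that
$\mathbf a(\Delta_C\ot\id)\ell=(\id\ot\ell)\ell$.
\end{proof}

Identify $\hba$ with $\M_D$ by Proposition~\ref{twosided}. Then $V\ot M$ is a
$D$-module by Lemma~\ref{modcat}. It is also a $K\ot D$-module, factor by
factor. The two actions are related as follows.

\begin{lemma}\label{J}
The bijection $J:V\ot M\to V\ot M$, $J(z)=fz$, satisfies
$J(z\tl d)=J(z)\tl\wp(d)$ for all $d\in D$.
\end{lemma}

\begin{proof}
Formula \eqref{wp} shows that $\wp(a\vp h)=\wp(a)\wp(\vp)\wp(h)$, so we may
take $d$ in $A$, $H$ or $H^*$. The first case is clear, and the second is
\eqref{f1}. For the third, write \eqref{b3} as
$\Omega_{1,2,3}\Psi^{-1}_{12,3,4}
=\Omega^{-1}_{1,23,4}\Psi^{-1}_{2,3,4}\Omega_{1,2,34}$,
and apply $u\ot v\mapsto u\beta S(v)$ to the last two tensor factors. As in
\cite{bc}, this gives
\[
\Omega\,(\lambda\ot\id)(p)=\omega^1\ot\rho(\omega^2)\,p\,(1\ot S(\omega^3)).
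\]
So the map $s'=r_{V\ot M}\,p$ is given in terms of $s=rp$ by
\[
s'(v\ot m)=\Phi^{-1}\big(v\omega^1\ot s(m\omega^2)\big)(1\ot1\ot S(\omega^3)).
\]
Abbreviate $f^2m\omega^2$ to $n$. By \eqref{f2} and the $H$-linearity of $s$,
\begin{align*}
f_{1,2}f_{12,3}\,s'(v\ot m)
&=\Theta\,\big(f^1v\omega^1\ot n^0\ot S(n^1)S(\omega^3)\big)\\
&=S(x^3)f^1v\omega^1\ot S(x^2)n^0\ot S(\omega^3n^1x^1).
\end{align*}
Apply $\vp S^{-1}$ to the last factor. By \eqref{dict}, the left hand side
gives $J((v\ot m)\tl\vp)$ and the right hand side gives
$(f^1v\ot f^2m)\tl\wp(\vp)$.
\end{proof}

\begin{theorem}[Bulacu-Caenepeel]\label{th2}
Let $A$ be a bicomodule algebra over a finite dimensional quasi-Hopf algebra
$H$. Then \eqref{wp} and \eqref{Phiwp} make $D=(A\qs H^*)\#H$ a left
$H\ot H^{\rm op}$-comodule algebra. For every $H$-bimodule coalgebra $C$, the
action \eqref{action} and the coaction $\ell'(m)=f\,\ell(m)$ define an
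isomorphism of categories
\[
\tstc\;\cong\;{}^C\M(H\ot H^{\rm op})_D .
\]
\end{theorem}

\begin{proof}
Let $V\boxtimes M$ be the space $V\ot M$ with $D$ acting through $\wp$. By
Lemma~\ref{J} it is a $D$-module, and $J:V\ot M\to V\boxtimes M$ is an
isomorphism of $D$-modules. It is natural in $V$ and $M$, and is the identity
for $V=k$. Transport the module category structure of Lemma~\ref{modcat} along
$J$. By \eqref{f2}, the inverse of the new constraint is
\begin{equation}\label{newa}
\begin{gathered}
V\boxtimes(W\boxtimes M)\longrightarrow(V\ot W)\boxtimes M,\\
z\mapsto f_{12,3}\Phi^{-1}f^{-1}_{1,23}f^{-1}_{2,3}\,z\,\Lambda
=f^{-1}_{1,2}\Theta\,z\,\Lambda=z\tl\Phi_\wp .
\end{gathered}
\end{equation}

Now take $M=D$, take all bimodules equal to the regular right $K$-module, and
evaluate at the unit element. Since $K\boxtimes D$ is a $D$-module, $\wp$ is
an algebra map. Since \eqref{newa} is bijective, $\Phi_\wp$ is invertible. The
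$D$-linearity of \eqref{newa} and its pentagon axiom are the two identities
\eqref{left} for $(\wp,\Phi_\wp)$ over $K$. The counit and normalization
conditions are visible in \eqref{wp} and \eqref{Phiwp}. So $D$ is a left
$K$-comodule algebra.

Because $J$ identifies the two module category structures,
$\ell\mapsto J\ell$ is an isomorphism between their categories of left
$C$-comodules, equal to the identity on morphisms. The first of these
categories is $\tstc$, by Lemma~\ref{modcat}. The second is ${}^C\M(K)_D$, by
\eqref{newa} and \eqref{doi}.
\end{proof}

\begin{remark}
If $C$ is finite dimensional as well, the coaction $\ell'$ amounts to an
operation $m\tl c^*=(c^*\ot\id)\ell'(m)$ of $C^*$. The axioms of a Doi-Hopf
module then become the defining relations, analogous to \eqref{sm}, of the
generalized smash product of $C^*$ and $D$. This is how \cite{bc} passes from
Theorem~\ref{th2} to a description of $\tstc$ as a category of modules,
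extending the theorem of Cibils and Rosso \cite{cr}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{bdrv} M. Beattie, S. D\u asc\u alescu, \c S. Raianu and
F. Van Oystaeyen, The categories of Yetter-Drinfel'd modules, Doi-Hopf modules
and two-sided two-cosided Hopf modules, \emph{Appl. Categ. Structures}
\textbf{6} (1998), 223--237.
\bibitem{bc} D. Bulacu and S. Caenepeel, Two-sided (two-cosided) Hopf modules
and Doi-Hopf modules for quasi-Hopf algebras, arXiv:math/0211430.
\bibitem{bct} D. Bulacu, S. Caenepeel and B. Torrecillas, Frobenius and
separable functors for the category of entwined modules over cowreaths, I:
General theory, arXiv:1612.09540.
\bibitem{bn} D. Bulacu and E. Nauwelaerts, Relative Hopf modules for (dual)
quasi-Hopf algebras, \emph{J. Algebra} \textbf{229} (2000), 632--659.
\bibitem{bpv} D. Bulacu, F. Panaite and F. Van Oystaeyen, Quasi-Hopf algebra
actions and smash products, \emph{Comm. Algebra} \textbf{28} (2000), 631--651.
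\bibitem{cr} C. Cibils and M. Rosso, Hopf bimodules are modules,
\emph{J. Pure Appl. Algebra} \textbf{128} (1998), 225--231.
\bibitem{d} V. G. Drinfeld, Quasi-Hopf algebras, \emph{Leningrad Math. J.}
\textbf{1} (1990), 1419--1457.
\bibitem{hn1} F. Hausser and F. Nill, Diagonal crossed products by duals of
quasi-quantum groups, \emph{Rev. Math. Phys.} \textbf{11} (1999), 553--629;
numbering as in arXiv:q-alg/9708004.
\bibitem{hn2} F. Hausser and F. Nill, Integral theory for quasi-Hopf algebras,
arXiv:math/9904164.
\bibitem{s1} P. Schauenburg, Hopf modules and the double of a quasi-Hopf
algebra, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 3349--3378.
\bibitem{s2} P. Schauenburg, Actions of monoidal categories and generalized
Hopf smash products, \emph{J. Algebra} \textbf{270} (2003), 521--563.
\end{thebibliography}
\end{document}
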